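\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Inc}{\textsc{Inc}}
\newcommand{\Dec}{\textsc{Dec}}

\title{$(1-\eps)$-approximate dynamic matching over sliding windows\\ in constant update time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1-\eps)$-approximate maximum matching can be maintained very quickly if edges are only inserted, or only deleted. When both kinds of edge update occur, every known unconditional update time is polynomial, and no constant ratio above $\frac12$ is known for maintaining a matching in polylogarithmic time. To our knowledge this was so even for a \emph{sliding window}, where the graph consists of the last $W$ edges of a stream.

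We give a deterministic algorithm that maintains a $(1-\eps)$-approximate maximum matching of a sliding window in \emph{constant} amortized update time: $(1/\eps)^{O(1/\eps)}$ for general graphs and $2^{O(1/\eps)}$ for bipartite graphs. More generally, for constant $\eps$ we process any fully dynamic sequence on at most $m$ edges, in which every edge survives at least $W$ updates, in $(1+m/W)\cdot\polylog(n)$ amortized time. Here the order of deletions need not be known, and the graph may be weighted. A polynomial improvement of the factor $m/W$ would give truly sublinear update time for the unrestricted problem.

Both results come from a structural theorem. Let a graph be the union of a shrinking and a growing edge set. Then its maximum matching size crosses any interval $[\theta,(1+\eps)\theta]$ a number of times that depends on $\eps$ only. For bipartite graphs this number is at most $2^{O(1/\eps)}$, and we show that it can be $2^{\Omega(1/(\eps\sqrt{\log(1/\eps)}))}$. The upper bound follows by applying the discrete Hilbert transform to a sequence of primal and dual solutions.
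\end{abstract}

\section{Introduction.}\label{sec:intro}

Approximate matching is well understood on static graphs. For constant $\eps$, a matching within a factor $1-\eps$ of the optimum $\mu(G)$ can be found in linear time, first for bipartite graphs \cite{HK73} and by now for general weighted graphs \cite{DP14}. It is much less clear how fast such a matching can be kept up to date.

\subparagraph{Dynamic Model.}
A graph $G$ on $n$ vertices starts empty and receives edge insertions and deletions. After every update we must hold an explicit matching of $G$. We call it \emph{$(1-\eps)$-approximate} if its size (or weight) is at least $(1-\eps)\mu(G)$. An algorithm is \emph{incremental} if it supports only insertions. It is \emph{decremental} if it is given an initial graph and supports only deletions. All update times in this paper are amortized.

\subparagraph{Fully Dynamic Approximate Matching.}
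Ratio $\frac12$ is attainable in constant update time \cite{Sol16}. For ratio $1-\eps$ with constant $\eps$, the best unconditional bounds are $O(\sqrt m)$ \cite{GP13} and $n/2^{\Omega(\sqrt{\log n})}$ \cite{Liu24,MS25}. The algorithms of \cite{BG24,AKK25} may be much faster, but their running time depends on the density of ordered Ruzsa--Szemer\'edi graphs, which is unknown. Even if the entire update sequence is given in advance, the known bound is polynomial \cite{Liu24}.

\subparagraph{Partially Dynamic Matching Algorithms.}
The picture changes when updates go in one direction. Gupta \cite{Gup14} obtained polylogarithmic update time for incremental bipartite graphs. Grandoni, Leonardi, Sankowski, Schwiegelshohn and Solomon \cite{GLSSS19} obtained $(1/\eps)^{O(1/\eps)}$ for general graphs, and Blikstad and Kiss \cite{BK23} obtained $\poly(1/\eps)$ for bipartite graphs. Decremental graphs admit $\poly(\log n,1/\eps)$ update time \cite{BGS20,BK21,CST25}, and Chen \cite{Chen26} recently reached this bound in both directions for general weighted graphs.

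Between the two regimes little is known. Zheng and Henzinger \cite{ZH23} support vertex insertions on one side of a bipartite graph and vertex deletions on the other. Blikstad and Kiss combine edge insertions with vertex deletions, at the price of an additive error $\eps n$. They ask which models beyond the partially dynamic ones allow a fast $(1-\eps)$-approximation \cite[Question 2]{BK23}.

\subparagraph{Sliding Windows.}
The most common source of both insertions and deletions is data that expires. In a \emph{sliding window} of length $W$, the graph consists of the last $W$ edges of a stream. Two general methods exist for this model, and neither gives a fast $(1-\eps)$-approximation for matching. Smooth histograms \cite{BO07} were designed to save space, and for matching they lose a constant factor \cite{CMS13,KR22}. The reduction of Peng and Rubinstein \cite{PR23} needs an incremental algorithm with good \emph{worst-case} update time, and no such algorithm is known to beat the fully dynamic ones \cite{BC26}.

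\begin{framed}
\noindent\textbf{Question:} Can a $(1-\eps)$-approximate matching be maintained quickly while edges keep arriving and leaving, for instance in a sliding window?
\end{framed}

\subsection{Our Contribution}

We show that it can, and with update time independent of the size of the graph. Throughout, $0<\eps<\frac12$.

\begin{theorem}\label{thm:window}
There is a deterministic algorithm that maintains a $(1-\eps)$-approximate maximum matching of a sliding window with amortized update time $(1/\eps)^{O(1/\eps)}$. For bipartite graphs the update time is $2^{O(1/\eps)}$.
\end{theorem}

For general graphs this is the same bound that \cite{GLSSS19} achieve with insertions alone.

The first-in-first-out order is not essential. Call an interval of an update sequence \emph{clean} if no edge is inserted and later deleted within it. The \emph{turnover} of the sequence is the least number of clean intervals into which it can be cut.

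\begin{theorem}\label{thm:turnover}
Consider any fully dynamic update sequence of polynomial length and turnover $r$, on a graph that never has more than $m\ge n$ edges. A $(1-\eps)$-approximate matching can be maintained, without knowledge of $r$ or of future updates,
\begin{enumerate}
\item deterministically in bipartite graphs, in total time $rm\cdot 2^{O(1/\eps)}\polylog(n)$;
\item with high probability against an adaptive adversary in general graphs, in total time $rm\cdot(1/\eps)^{O(1/\eps)}\polylog(n)$;
\item with high probability against an oblivious adversary in general graphs with polynomially bounded integer weights, in the same time as in item 2.
\end{enumerate}
\end{theorem}

If every edge survives at least $W$ updates, then $q$ updates have turnover at most $\lceil q/W\rceil$. For constant $\eps$ and $q\ge m$, the update time is therefore $(1+m/W)\polylog(n)$. This is polylogarithmic whenever edges live for $m/\polylog(n)$ steps, however the adversary orders the deletions. So the difficulty of fully dynamic $(1-\eps)$-approximate matching lies entirely with short-lived edges.

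We do not resolve the unrestricted problem. We do show that any polynomial saving on the factor $m/W$ would give it truly sublinear update time (Proposition~\ref{prop:barrier}). Our dependence on $1/\eps$ is exponential. Theorem~\ref{thm:lower} shows that this is unavoidable in the structural theorem behind our algorithms, but it is not a lower bound on running time.

\subsection{Our Techniques}

During a clean interval the graph is the union of its old edges, which can only leave, and its new edges, which can only arrive.

\begin{framed}
\begin{definition}\label{def:mixed}
A \emph{mixed instance} consists of edge sets $D_0\supseteq D_1\supseteq\cdots$ and $\emptyset=I_0\subseteq I_1\subseteq\cdots$, where each step changes one of the two sets by one edge. The graph at time $t$ is $G_t=D_t\cup I_t$. The \emph{size} of the instance is $|D_0|$ plus the number of insertions.

An interval $[s,t]$ has \emph{inner graph} $D_t\cup I_s$ and \emph{outer graph} $D_s\cup I_t$. It is a \emph{$(\theta,\eps)$-crossing}, for $\theta>0$, if
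\[
\mu(D_t\cup I_s)\le\theta\qquad\text{and}\qquad \mu(D_s\cup I_t)\ge(1+\eps)\theta .
\]
Intervals $[s_1,t_1],\dots,[s_T,t_T]$ are \emph{successive} if $t_i\le s_{i+1}$ for all $i<T$.
\end{definition}
\end{framed}

It is tempting to keep one sparse summary of $D_t$ and another of $I_t$. But a summary of one edge set that must work together with an arbitrary second set cannot have near-linear size and beat ratio $\frac23$ \cite{GKK12}. We do not summarize the two sets separately.

Instead, fix a time $s$. Every later graph $G_t$ lies between the inner and the outer graph of $[s,t]$. As $t$ grows, the inner graph is decremental and the outer graph is incremental, so known algorithms handle both. While their matchings have nearly equal size, the matching of the inner graph is a good answer for $G_t$. When they drift apart we have found a crossing, and we restart with $s=t$.

A restart reads the whole graph. On a dense graph, $O(n)$ updates can destroy the current matching, so one might expect about $m/n$ restarts. Our main technical result says that their number does not depend on the size of the graph.

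\begin{theorem}\label{thm:crossings}
For every $\theta>0$, a mixed instance with nonnegative edge weights has at most $(1/\eps)^{O(1/\eps)}$ successive $(\theta,\eps)$-crossings. For bipartite graphs the bound is $2^{O(1/\eps)}$.
\end{theorem}

Here is the idea for unweighted bipartite graphs. Crossing $i$ supplies a small vertex cover $C_i$ of its inner graph. Crossing $j$ supplies a large matching of its outer graph, made of old edges $A_j$ and new edges $B_j$. If $i<j$, then $C_i$ covers $A_j$. If $i>j$, then $C_i$ covers $B_j$, and too little of it is left for $A_j$. So the number $|C_i\cap V(A_j)|$ reveals, with margin $\eps\theta$, whether $i<j$. But this number is an inner product of two vectors of norm $O(\sqrt\theta)$, and inner products can encode the order on $T$ elements only with relative margin $O(1/\log T)$. This last fact is classical. It goes back to Kwapie\'n and Pe{\l}czy\'nski \cite{KP70}, and appears in learning theory as a margin bound for threshold functions \cite{FSSS03}. In general graphs the odd sets of the dual solution increase the norms, and we pass to an $\ell_p$ version of the argument to lose only a factor $\log(1/\eps)$ in the exponent.

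\section{Preliminaries.}\label{sec:prelim}

\subparagraph{Matching Notation.}
We identify a graph with its edge set. Each pair of vertices $e$ has a fixed weight $w(e)\ge0$, equal to $1$ in the unweighted case. We write $\mu(G)$ for the largest weight of a matching in $G$. The function $\mu$ is monotone, and $\mu(A\cup B)\le\mu(A)+\mu(B)$.

A \emph{dual solution} consists of values $y_v\ge0$ on vertices and $z_S\ge0$ on vertex sets $S$ of odd size at least $3$. Its \emph{value} is $\sum_v y_v+\sum_S z_S(|S|-1)/2$. For a pair $e=uv$ let $z(e)=\sum_{S\supseteq e}z_S$. The solution \emph{covers} $e$ if $y_u+y_v+z(e)\ge w(e)$. For every set $M$ of disjoint pairs, whether covered or not,
\begin{equation}\label{eq:weak}
\sum_{uv\in M}\bigl(y_u+y_v+z(uv)\bigr)\le \text{the value of }(y,z).
\end{equation}
Every graph $G$ is covered by a dual solution of value $\mu(G)$ \cite{Edm65}. If $G$ is bipartite, one can take $z=0$.

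\subparagraph{Model.}
We work in the word RAM and assume that a table indexed by pairs of vertices can be accessed in constant time (for example, a lazily initialized array). With such a table we skip updates that do not change the graph they are sent to. By naming vertices in order of first appearance, we run every subroutine for $m$ edges on $O(m)$ vertices. Theorem~\ref{thm:window} is amortized over streams of at least $W$ edges.

We use the following algorithms as black boxes. Each maintains an explicit $(1-\delta)$-approximate matching, and $m$ is the total number of edges.

\begin{theorem}[Incremental matching]\label{thm:inc}
There are deterministic incremental algorithms for unweighted graphs with total time $O(n/\delta^6+m/\delta^5)$ in the bipartite case \cite{BK23}, and $(n+m)(1/\delta)^{O(1/\delta)}$ in the general case \cite{GLSSS19}.
\end{theorem}

\begin{theorem}[Decremental and weighted matching]\label{thm:dec}
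Total time $(n+m)\poly(\log n,1/\delta)$ is achieved by
\begin{enumerate}
\item a deterministic decremental algorithm for unweighted bipartite graphs \cite{BGS20,BK21};
\item a decremental algorithm for unweighted general graphs that succeeds with high probability against an adaptive adversary \cite{CST25};
\item an incremental and a decremental algorithm for general graphs with polynomially bounded integer weights, which succeed with high probability on every fixed update sequence \cite{Chen26}.
\end{enumerate}
\end{theorem}

We also need one fact from harmonic analysis. Only the classical order of growth $O(p)$ matters to us.

\begin{theorem}[Discrete Hilbert transform \cite{BaK19}]\label{thm:hilbert}
For $f\in\ell_p(\mathbb Z)$ let $(Hf)_j=\sum_{i\ne j}f_i/(j-i)$. If $2\le p<\infty$, then $\|Hf\|_p\le\pi\cot\bigl(\frac{\pi}{2p}\bigr)\|f\|_p\le 2p\|f\|_p$.
\end{theorem}

\section{Matching in Sliding Windows.}\label{sec:algo}

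We first solve a single mixed instance, assuming Theorem~\ref{thm:crossings}, which is proved in Section~\ref{sec:upper}. We then cut a stream into mixed instances.

\subsection{Mixed Instances.}

Let $\delta=\eps/5$. Let \Inc{} and \Dec{} be $(1-\delta)$-approximate incremental and decremental algorithms, with total times $T_{\mathrm{inc}}$ and $T_{\mathrm{dec}}$ on $m$ edges.

\begin{theorem}\label{thm:mixed}
Algorithm~\ref{alg:mixed} maintains a $(1-\eps)$-approximate matching in a mixed instance of size at most $m$, in total time $R\cdot O(m+T_{\mathrm{inc}}+T_{\mathrm{dec}})$. Here $R=(1/\eps)^{O(1/\eps)}$ in general graphs and $R=2^{O(1/\eps)}$ in bipartite graphs.
\end{theorem}

\subparagraph{Overview.}
Theorem~\ref{thm:crossings} bounds the crossings of one threshold $\theta$. Over a whole instance, $\mu(G_t)$ may pass through $\Omega(\log n)$ thresholds, which would spoil a constant update time. To avoid this we use three stages. At first the old edges dominate and we ignore the new ones. At the end the new edges dominate and we ignore the old ones. Restarts are needed only in the middle stage, during which $\mu$ stays within a factor $O(1/\delta^2)$.

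\begin{algorithm}[ht]
\caption{Matching in a mixed instance}\label{alg:mixed}
\DontPrintSemicolon
Throughout, run \Dec{} on $D_t$ and \Inc{} on $I_t$. Let $a_t$ and $b_t$ be the weights of their matchings.\;
\BlankLine
\textbf{Stage 1} lasts until the first time $\tau_1$ with $b_{\tau_1}>\delta a_{\tau_1}$. Output the matching of $D_t$.\;
\BlankLine
\textbf{Stage 2} lasts from $\tau_1$ until the first time $\tau_2\ge\tau_1$ with $a_{\tau_2}\le\delta b_{\tau_2}$. It is divided into phases, the first of which starts at $\tau_1$. In a phase that starts at time $s$:\;
\Indp
Run a fresh copy of \Dec{} on $D_t\cup I_s$, with matching $M^-$.\;
Run a fresh copy of \Inc{} on $D_s\cup I_t$, with matching $M^+$.\;
If $w(M^-)<(1-4\delta)\,w(M^+)$ after some update $t>s$, start a new phase at time $t$.\label{line:restart}\;
Output the matching $M^-$ of the current phase.\;
\Indm
\BlankLine
\textbf{Stage 3} lasts from $\tau_2$ on. Output the matching of $I_t$.\;
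\end{algorithm}

The fresh copy of \Inc{} is initialized by inserting the edges of $G_s$ one by one. If one of the times $\tau_1,\tau_2$ never comes, the instance ends in the preceding stage.

\subparagraph{Running Time.}
The two permanent runs, and each phase, cost $O(m+T_{\mathrm{inc}}+T_{\mathrm{dec}})$. This includes replacing the output matching. It remains to count the phases.

\begin{claim}\label{clm:range}
Suppose $\tau_1<\tau_2$, and let $\Lambda=\mu(D_{\tau_1})$. Then $\Lambda>0$, and $\delta\Lambda/2\le\mu(D_s\cup I_t)\le3\Lambda/\delta$ for all $s,t\in[\tau_1,\tau_2)$.
\end{claim}
\begin{proof}
We have $\Lambda\ge a_{\tau_1}>\delta b_{\tau_1}>0$. For the lower bound,
\[
\mu(I_t)\ge\mu(I_{\tau_1})\ge b_{\tau_1}>\delta a_{\tau_1}\ge\delta(1-\delta)\Lambda .
\]
For the upper bound, $t<\tau_2$ gives $b_t<a_t/\delta\le\Lambda/\delta$. Hence $\mu(I_t)\le2\Lambda/\delta$, while $\mu(D_s)\le\Lambda$.
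\end{proof}

Consider a phase $[s,t]$ that is ended by line~\ref{line:restart}. At time $t$,
\[
\mu(D_t\cup I_s)\le\frac{w(M^-)}{1-\delta}\le\frac{1-4\delta}{1-\delta}\,w(M^+)\le(1-3\delta)\,\mu(D_s\cup I_t).
\]
Let $\theta$ be the smallest integer power of $1+\delta$ that is at least $\mu(D_t\cup I_s)$. Since $(1+\delta)^2(1-3\delta)\le1$, we get $(1+\delta)\theta\le\mu(D_s\cup I_t)$. So the phase is a $(\theta,\delta)$-crossing.

By Claim~\ref{clm:range}, only $O(\delta^{-1}\log\delta^{-1})$ values of $\theta$ occur. The phases that share a value of $\theta$ are successive, so Theorem~\ref{thm:crossings} bounds their number. Multiplying the two bounds gives at most $R$ phases.

\subparagraph{Approximation Guarantee.}
The output is always a matching of $D_t$, of $I_t$, or of $D_t\cup I_s$ with $s\le t$. Each of these is a subgraph of $G_t$.
\begin{itemize}
\item In Stage 1, $\mu(G_t)\le(a_t+b_t)/(1-\delta)\le\frac{1+\delta}{1-\delta}a_t$. Thus $a_t\ge(1-2\delta)\mu(G_t)$.
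\item In Stage 2, at the start of a phase $M^-$ is a $(1-\delta)$-approximate matching of $G_t$ itself. Later in the phase,
\[
w(M^-)\ge(1-4\delta)w(M^+)\ge(1-4\delta)(1-\delta)\,\mu(D_s\cup I_t)\ge(1-5\delta)\,\mu(G_t).
\]
\item In Stage 3, $\mu(D_t)\le\mu(D_{\tau_2})\le\frac{\delta}{1-\delta}b_{\tau_2}\le\frac{\delta}{1-\delta}\mu(I_t)$. Hence $\mu(I_t)\ge(1-\delta)\mu(G_t)$, and $b_t\ge(1-2\delta)\mu(G_t)$.
\end{itemize}
As $5\delta=\eps$, this proves Theorem~\ref{thm:mixed}.

\subsection{From Mixed Instances to Windows.}

In a sliding window we know the order in which the present edges will leave. This makes a separate decremental algorithm unnecessary, by the standard device of reversing time.

\begin{lemma}\label{lem:reverse}
If the order in which the edges of $D_0$ are deleted is known at time $0$, then every run of \Dec{} in Algorithm~\ref{alg:mixed} can be implemented with \Inc{}, in time $O(m+T_{\mathrm{inc}})$.
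\end{lemma}
\begin{proof}
Every such run is on a graph $D_t\cup I_s$ with $s$ fixed and $t\ge s$ (the permanent run has $s=0$). At time $s$, give \Inc{} the edges of $I_s$, followed by the edges of $D_s\setminus I_s$ in reverse order of deletion. Record the changes that each insertion makes to the matching. The record has length $O(T_{\mathrm{inc}})$. When an edge of $D_s\setminus I_s$ is deleted, undo the changes made by its insertion. The result is the matching that \Inc{} held for exactly the current graph $D_t\cup I_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Cut the stream into blocks of $W$ edges. While a block is being read, let $D_t$ be the set of edges of the previous block that are still in the window, and let $I_t$ be the set of edges read so far from the current block. Then $D_t\cup I_t$ is the current window. This is a mixed instance of size at most $2W$, and its deletion order is known when the block starts.

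Apply Theorem~\ref{thm:mixed} and Lemma~\ref{lem:reverse} with the algorithms of Theorem~\ref{thm:inc}. A block costs $W\cdot(1/\eps)^{O(1/\eps)}$ in general graphs. In bipartite graphs it costs $W\cdot2^{O(1/\eps)}\cdot\eps^{-6}=W\cdot 2^{O(1/\eps)}$.
\end{proof}

\section{Arbitrary Deletions.}\label{sec:general}

Theorem~\ref{thm:mixed} itself assumes nothing about the order of deletions. With a true decremental subroutine, it applies to every update sequence.

\begin{proof}[Proof of Theorem~\ref{thm:turnover}]
Cut the sequence into epochs online: a new epoch begins just before the first deletion of an edge that was inserted in the current epoch. Every epoch is clean. Subintervals of clean intervals are clean, so this greedy rule produces the least possible number of epochs, which is $r$.

An epoch is a mixed instance whose set $D_0$ is the graph at its start. All edges inserted during the epoch are present at its end, so its size is at most $2m$. We run Algorithm~\ref{alg:mixed} on each epoch. For the three items we use the corresponding algorithms of Theorem~\ref{thm:dec}, together with those of Theorem~\ref{thm:inc} for items 1 and 2. Since $m\ge n$, we can run them on all $n$ vertices.

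Theorem~\ref{thm:crossings} holds for every mixed instance, so the count of phases is valid also when updates are chosen adaptively. Each run of a subroutine uses fresh random bits. In item 3, once the starting time of a run is fixed, its input is a prefix of a sequence that does not depend on those bits. A union bound over the polynomially many runs completes the proof.
\end{proof}

\subparagraph{The Dependence on Lifetimes.}
For edges that survive $W$ updates, Theorem~\ref{thm:turnover} pays a factor $m/W$. With $m\le n^2$ and $W=n^{2-c}$ this is at most $n^c$. The following proposition, proved in Appendix~\ref{app:proofs}, shows what a better exponent would imply.

\begin{proposition}\label{prop:barrier}
Fix $c,\gamma\in(0,1)$. Suppose that for every constant $\eps$, a $(1-\eps)$-approximate matching can be maintained in amortized time $O(n^{c(1-\gamma)})$ in bipartite graphs whose edges all survive at least $n^{2-c}$ updates. Then for every constant $\eps$, a matching of size at least $\mu(G)-\eps n$ can be maintained in unrestricted fully dynamic bipartite graphs in amortized time $O(n^{1-c\gamma})$. Both bounds are amortized over sequences of at least $n^2$ updates.
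\end{proposition}

No update time of the form $n^{1-\Omega(1)}$ is known for the latter task.

\section{Nearly Tight Bounds on the Number of Crossings.}\label{sec:bounds}

\subsection{Upper Bound}\label{sec:upper}

We use Theorem~\ref{thm:hilbert} in the following form. The short derivation is in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:sets}
Let $P_1,\dots,P_T$ and $Q_1,\dots,Q_T$ be measurable sets in a measure space, with measures $|P_i|\le a$ and $|Q_j|\le b$. Then for every $p\ge2$,
\[
\Bigl|\sum_{i\ne j}\frac{|P_i\cap Q_j|}{j-i}\Bigr|\le 2p\,T\,a^{1/p}\,b^{1-1/p}.
\]
\end{lemma}

Let $[s_1,t_1],\dots,[s_T,t_T]$ be successive $(\theta,\eps)$-crossings. Write $L_i=D_{t_i}\cup I_{s_i}$ and $U_i=D_{s_i}\cup I_{t_i}$ for their inner and outer graphs.

We may assume that all weights are at most $2\theta$. Indeed, capping the weights at $2\theta$ does not increase $\mu(L_i)$. It also preserves $\mu(U_i)\ge(1+\eps)\theta$, since a capped edge is by itself a matching of that weight.

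\subparagraph{Primal solutions.}
Let $M_j\subseteq U_j$ be an inclusion-minimal matching with $w(M_j)\ge(1+\eps)\theta$. By minimality, $w(M_j)\le4\theta$. Split it into $A_j=M_j\cap D_{s_j}$ and $B_j=M_j\setminus A_j\subseteq I_{t_j}$. If $i<j$ then $t_i\le s_j$, and if $i>j$ then $t_j\le s_i$. Monotonicity of $D$ and $I$ therefore gives
\begin{equation}\label{eq:order}
A_j\subseteq L_i\quad\text{for } i<j,\qquad\qquad B_j\subseteq L_i\quad\text{for } i>j .
\end{equation}

\subparagraph{Dual solutions.}
Let $k=1$ in the bipartite case and $k=\lceil2/\eps\rceil$ otherwise. We claim that $L_i$ is covered by a dual solution $(y^i,z^i)$ that has value at most $(1+\eps/2)\theta$ and uses only odd sets of size at most $k$.

Start from a cover of value $\mu(L_i)\le\theta$. In the bipartite case we take $z^i=0$ and are done. Otherwise, for every $S$ with $|S|>k$, add $z_S/2$ to $y_v$ for each $v\in S$, and set $z_S$ to zero. Covered pairs stay covered. The contribution of $S$ to the value grows by the factor $|S|/(|S|-1)\le1+\eps/2$, which proves the claim.

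For a pair $e=uv$ define
\[
c_i(e)=\min\{y^i_u,w(e)\}+\min\{y^i_v,w(e)\}+\min\{z^i(e),w(e)\},
\]
and extend $c_i$ additively to sets of pairs. Then $c_i(e)\ge w(e)$ for every $e\in L_i$. By \eqref{eq:weak}, $c_i(M)\le(1+\eps/2)\theta$ for every matching $M$. Put
\[
X_{ij}=c_i(A_j)-w(A_j).
\]

\begin{claim}\label{clm:margin}
$X_{ij}\ge0$ for $i<j$, and $X_{ij}\le-\eps\theta/2$ for $i>j$.
\end{claim}
\begin{proof}
For $i<j$, every edge of $A_j$ lies in $L_i$ by \eqref{eq:order}, so $c_i(A_j)\ge w(A_j)$. For $i>j$, every edge of $B_j$ lies in $L_i$. Hence
\[
c_i(A_j)=c_i(M_j)-c_i(B_j)\le(1+\eps/2)\theta-w(B_j),
\]
and so $X_{ij}\le(1+\eps/2)\theta-w(M_j)\le-\eps\theta/2$.
\end{proof}

\begin{claim}\label{clm:pairing}
With $p=\max\{2,\ln k\}$, we have $\displaystyle\sum_{i\ne j}\frac{X_{ij}}{j-i}\le(72p+16)\,T\theta$.
\end{claim}
\begin{proof}
Consider the space $\bigl(V\cup\binom V2\bigr)\times[0,\infty)$, with counting measure on the first coordinate and Lebesgue measure on the second. Define
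\begin{align*}
P_i&=\{(v,\rho): v\in V,\ \rho<y^i_v\}\ \cup\ \{(e,\rho): e\in\tbinom V2,\ \rho<z^i(e)\},\\
Q_j&=\bigcup_{e=uv\in A_j}\{u,v,e\}\times[0,w(e)).
\end{align*}
The edges of $A_j$ are disjoint. Hence $|P_i\cap Q_j|=c_i(A_j)$ and $|Q_j|=3w(A_j)\le12\theta$. All odd sets have size at most $k$, so
\[
|P_i|=\sum_v y^i_v+\sum_S z^i_S\,\frac{|S|(|S|-1)}2\le k(1+\eps/2)\theta\le12k\theta .
\]
Since $k^{1/p}\le3$, Lemma~\ref{lem:sets} gives
\[
\sum_{i\ne j}\frac{c_i(A_j)}{j-i}\le2p\,T\cdot12\theta\cdot k^{1/p}\le72p\,T\theta .
\]
For the other term, apply Lemma~\ref{lem:sets} with exponent $2$ to the real intervals $P_i=[0,4\theta]$ and $Q_j=[0,w(A_j)]$. This gives $\bigl|\sum_{i\ne j}w(A_j)/(j-i)\bigr|\le16\,T\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossings}]
By Claim~\ref{clm:margin}, every term $X_{ij}/(j-i)$ is nonnegative, and for $i>j$ it is at least $\eps\theta/(2(i-j))$. Therefore
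\[
\sum_{i\ne j}\frac{X_{ij}}{j-i}\ \ge\ \frac{\eps\theta}2\sum_{d=1}^{T-1}\frac{T-d}{d}\ \ge\ \frac{\eps\theta}2\,T(\ln T-1).
\]
Comparing with Claim~\ref{clm:pairing} yields $\ln T=O(p/\eps)$. Finally, $p=2$ in the bipartite case and $p=O(\log(1/\eps))$ in general.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

A monotone graph crosses a threshold only once, so one might hope that $\poly(1/\eps)$ crossings is the truth for mixed instances. In fact the exponent in the bipartite case of Theorem~\ref{thm:crossings} is correct up to a factor $O(\sqrt{\log(1/\eps)})$.

\begin{theorem}\label{thm:lower}
For every sufficiently small $\eps$ there are an unweighted bipartite mixed instance and a threshold $\theta$ such that $\mu(G_t)$ falls from at least $(1+\eps)\theta$ to at most $\theta$ on $2^{\Omega(1/(\eps\sqrt{\log(1/\eps)}))}$ successive intervals.
\end{theorem}

Each of these intervals is a $(\theta,\eps)$-crossing. The construction borrows two ideas. As in the Ruzsa--Szemer\'edi graphs of \cite{FLNRRS02}, vertices are lattice points and edges are translations. As in the binary counting mechanism from differential privacy \cite{DNPR10}, independent noise on dyadic intervals hides the position of a step.

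\subparagraph{Types.}
Let $h$ be a large integer and $T=2^h$. Let $\mathcal J$ be the family of dyadic subintervals of $\{1,\dots,T\}$. Set $\sigma=\lceil\sqrt{24h\ln h}\,\rceil$ and $\lambda=1-1/\sigma$. Choose an integer $K$ so large that $\lambda^K\le h^{-4}$ and $Z:=\sum_{|x|\le K}\lambda^{|x|}\ge\sigma$. This is possible because the infinite sum equals $2\sigma-1$.

A \emph{type} is a vector $\xi\in\{-K,\dots,K\}^{\mathcal J}$. Let $\pi$ be the distribution on types with independent coordinates and $\Pr[\xi_J=x]=\lambda^{|x|}/Z$. For $i\in\{1,\dots,T\}$ put
\[
H_i(\xi)=\sum_{J\in\mathcal J:\ i\in J}\xi_J .
\]
For $j\in\{1,\dots,T\}$, let $\mathcal C_j$ be the partition of $\{1,\dots,j-1\}$ into at most $h$ dyadic intervals given by the binary expansion of $j-1$. Let $\xi^{(j)}$ be obtained from $\xi$ by adding $1$ to each coordinate in $\mathcal C_j$. Then
\begin{equation}\label{eq:step}
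H_i(\xi^{(j)})=H_i(\xi)+1\ \text{ for } i<j,\qquad H_i(\xi^{(j)})=H_i(\xi)\ \text{ for } i\ge j .
\end{equation}
Call $\xi$ \emph{$j$-good} if $\xi^{(j)}$ is a type and $\pi(\xi^{(j)})\ge\pi(\xi)/4$.

\begin{claim}\label{clm:good}
For every $j$, a type drawn from $\pi$ is $j$-good with probability at least $1-2h^{-3}$.
\end{claim}
\begin{proof}
The probability that some coordinate in $\mathcal C_j$ equals $K$ is at most $h\lambda^K\le h^{-3}$. If none does, then $\pi(\xi^{(j)})/\pi(\xi)=\lambda^Y$, where $Y$ is the sum over $J\in\mathcal C_j$ of $+1$ if $\xi_J\ge0$ and $-1$ otherwise.

The summands of $Y$ are independent, and each has mean $1/Z\le1/\sigma$. So $\mathbb E[Y]\le h/\sigma\le\sigma/2$. By Hoeffding's inequality, $\Pr[Y>\sigma]\le\exp(-\sigma^2/(8h))\le h^{-3}$. When $Y\le\sigma$, we have $\lambda^Y\ge(1-1/\sigma)^\sigma\ge\frac14$.
\end{proof}

Every $H_i(\xi)$ is a sum of $h+1$ independent coordinates, each with mean zero and variance at most $2\sigma^2$. Its distribution does not depend on $i$. Let $\phi(x)=\Pr[H_i(\xi)=x]$ and $g=\max_x\phi(x)$. By Chebyshev's inequality, $\phi$ puts mass at least $\frac34$ on $O(\sigma\sqrt h)$ integers. Hence
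\begin{equation}\label{eq:gap}
g=\Omega\bigl(1/(h\sqrt{\log h})\bigr).
\end{equation}

\subparagraph{The instance.}
Choose $N$ such that all the numbers $N\pi(\xi)$ are integers. For each type $\xi$ create $N\pi(\xi)$ \emph{sources}, $N\pi(\xi)$ \emph{sinks} and $4N\pi(\xi)$ \emph{relays}. A relay consists of an in-vertex and an out-vertex, joined by an edge that is never deleted. For every $j$ and every $j$-good type $\xi$:
\begin{itemize}
\item the set $E_j^-$ joins all sources of type $\xi$ to the in-vertices of all relays of type $\xi^{(j)}$;
\item the set $E_j^+$ joins the out-vertices of all relays of type $\xi^{(j)}$ to all sinks of type $\xi$.
\end{itemize}
These edge sets are pairwise disjoint. The graph is bipartite, with sources and out-vertices on one side. The set $D_0$ consists of the relay edges and all the sets $E_j^-$. For $j=1,\dots,T$ in turn, we insert $E_j^+$ and then delete $E_j^-$.

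Every edge touches exactly one relay. A matching has two edges at a relay only if they join it to both a source and a sink. So at all times $\mu=4N+F$, where $F$ is the largest number of disjoint source--relay--sink routes.

\begin{claim}\label{clm:high}
Just before $E_j^-$ is deleted, $F\ge(1-2h^{-3})N$.
\end{claim}
\begin{proof}
Both $E_j^-$ and $E_j^+$ are present. For each $j$-good $\xi$, route the sources of type $\xi$ to the sinks of type $\xi$ through relays of type $\xi^{(j)}$. There are enough such relays by the definition of $j$-good, and distinct types $\xi$ use distinct relays. Now apply Claim~\ref{clm:good}.
\end{proof}

\begin{claim}\label{clm:low}
Just after $E_j^-$ is deleted, $F\le(1-g)N$.
\end{claim}
\begin{proof}
Give a source of type $\xi$ the height $H_j(\xi)+1$. Give a relay or sink of type $\xi$ the height $H_j(\xi)$. Apart from the relay edges, the edges present are $E^-_{j'}$ for $j'>j$ and $E^+_{j'}$ for $j'\le j$. By \eqref{eq:step}, each of them joins two objects of equal height.

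At height $x$ there are $N\phi(x-1)$ sources and $N\phi(x)$ sinks. Let $x^*$ satisfy $\phi(x^*)=g$. Counting sources at heights up to $x^*$, and sinks above it, gives
\[
F\le N\sum_{x\le x^*}\phi(x-1)+N\sum_{x>x^*}\phi(x)=(1-g)N.\qedhere
\]
\end{proof}

\subparagraph{Number of crossings.}
For large $h$, \eqref{eq:gap} gives $2h^{-3}\le g/2$. Put $\theta=(5-g)N$. By Claims~\ref{clm:high} and~\ref{clm:low}, the deletion of each set $E_j^-$ takes $\mu$ from at least $(5-g/2)N\ge(1+g/10)\theta$ to at most $\theta$. This happens $T=2^h$ times. By \eqref{eq:gap}, we can ensure $g/10\ge\eps$ with $h=\Omega\bigl(1/(\eps\sqrt{\log(1/\eps)})\bigr)$. This proves Theorem~\ref{thm:lower}.

\begin{thebibliography}{99}\small
\bibitem{AKK25} S.~Assadi, S.~Khanna, P.~Kiss. Improved bounds for fully dynamic matching via ordered Ruzsa--Szemer\'edi graphs. SODA 2025.
\bibitem{BaK19} R.~Ba\~nuelos, M.~Kwa\'snicki. On the $\ell^p$-norm of the discrete Hilbert transform. Duke Math.\ J.\ 168, 2019.
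\bibitem{BG24} S.~Behnezhad, A.~Ghafari. Fully dynamic matching and ordered Ruzsa--Szemer\'edi graphs. FOCS 2024.
\bibitem{BC26} A.~Bernstein, J.~Chen. From unweighted to weighted dynamic matching in non-bipartite graphs: a low-loss reduction. arXiv:2510.19049.
\bibitem{BGS20} A.~Bernstein, M.~Probst Gutenberg, T.~Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. FOCS 2020.
\bibitem{BK21} S.~Bhattacharya, P.~Kiss. Deterministic rounding of dynamic fractional matchings. ICALP 2021.
\bibitem{BK23} J.~Blikstad, P.~Kiss. Incremental $(1-\eps)$-approximate dynamic matching in $O(\poly(1/\eps))$ update time. arXiv:2302.08432.
\bibitem{BO07} V.~Braverman, R.~Ostrovsky. Smooth histograms for sliding windows. FOCS 2007.
\bibitem{Chen26} J.~Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: a unified framework. arXiv:2611.02105.
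\bibitem{CST25} J.~Chen, A.~Sidford, T.-W.~Tu. Entropy regularization and faster decremental matching in general graphs. SODA 2025; arXiv:2312.09077.
\bibitem{CMS13} M.~Crouch, A.~McGregor, D.~Stubbs. Dynamic graphs in the sliding-window model. ESA 2013.
\bibitem{DP14} R.~Duan, S.~Pettie. Linear-time approximation for maximum weight matching. J.\ ACM 61, 2014.
\bibitem{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi, G.~Rothblum. Differential privacy under continual observation. STOC 2010.
\bibitem{Edm65} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. J.\ Res.\ Nat.\ Bur.\ Standards 69B, 1965.
\bibitem{FLNRRS02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, A.~Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
\bibitem{FSSS03} J.~Forster, N.~Schmitt, H.~U.~Simon, T.~Suttorp. Estimating the optimal margins of embeddings in Euclidean half spaces. Machine Learning 51, 2003.
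\bibitem{GKK12} A.~Goel, M.~Kapralov, S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. SODA 2012.
\bibitem{GLSSS19} F.~Grandoni, S.~Leonardi, P.~Sankowski, C.~Schwiegelshohn, S.~Solomon. $(1+\eps)$-approximate incremental matching in constant deterministic amortized time. SODA 2019.
\bibitem{Gup14} M.~Gupta. Maintaining approximate maximum matching in an incremental bipartite graph in polylogarithmic update time. FSTTCS 2014.
\bibitem{GP13} M.~Gupta, R.~Peng. Fully dynamic $(1+\eps)$-approximate matchings. FOCS 2013.
\bibitem{HK73} J.~Hopcroft, R.~Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. SIAM J.\ Comput.\ 2, 1973.
\bibitem{KR22} R.~Krauthgamer, D.~Reitblat. Almost-smooth histograms and sliding-window graph algorithms. Algorithmica 84, 2022.
\bibitem{KP70} S.~Kwapie\'n, A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. Studia Math.\ 34, 1970.
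\bibitem{Liu24} Y.~P.~Liu. On approximate fully-dynamic matching and online matrix-vector multiplication. FOCS 2024.
\bibitem{MS25} S.~Mitrovi\'c, W.-H.~Sheu. A framework for boosting matching approximation: parallel, distributed, and dynamic. SPAA 2025.
\bibitem{PR23} B.~Peng, A.~Rubinstein. Fully-dynamic-to-incremental reductions with known deletion order (e.g.\ sliding window). SOSA 2023.
\bibitem{Sol16} S.~Solomon. Fully dynamic maximal matching in constant update time. FOCS 2016.
\bibitem{ZH23} D.~W.~Zheng, M.~Henzinger. Multiplicative auction algorithm for approximate maximum weight bipartite matching. IPCO 2023.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Let $p'=p/(p-1)$. For a point $x$ of the space, let $f(x),g(x)\in\{0,1\}^T$ indicate which sets $P_i$ and $Q_j$ contain $x$, and extend both vectors by zeros to $\mathbb Z$. The sum in the lemma equals $\int\langle Hf(x),g(x)\rangle\,dx$. By H\"older's inequality and Theorem~\ref{thm:hilbert}, the integrand has absolute value at most
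\[
2p\,\|f(x)\|_p\,\|g(x)\|_{p'}=2p\,\|f(x)\|_1^{1/p}\,\|g(x)\|_1^{1/p'} .
\]
We have $\int\|f\|_1\le Ta$ and $\int\|g\|_1\le Tb$. A second application of H\"older's inequality bounds the integral by $2p\,(Ta)^{1/p}(Tb)^{1/p'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We slow the given sequence down until all its edges are long-lived. Add to $G$ a disjoint auxiliary vertex set with sides of sizes $\lceil\eps n\rceil$ and $n$. Let $n'=O(n)$ be the total number of vertices, and let $W=\lceil n'^{\,2-c}\rceil$. For large $n$ we can fix a list of $W$ auxiliary edges between the two sides.

Group the updates to $G$ into rounds of $\lceil\eps n\rceil$ updates. At the end of a round, pass its net changes to the assumed algorithm, and then perform $W$ auxiliary updates. In odd rounds these insert the auxiliary edges in the order of the list. In even rounds they delete them in the same order. Every edge seen by the algorithm now survives at least $W$ updates.

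After each round, copy the algorithm's matching and discard its auxiliary edges. The two parts of the graph are disjoint and their union has matching size $O(n)$, so the copy has size at least $\mu(G)-O(\eps n)$. During the next round we only remove deleted edges from the copy, which adds $O(\eps n)$ to the error.

A round costs $O\bigl((n+W)\,n^{c(1-\gamma)}\bigr)=O(n^{2-c\gamma})$ amortized time. This is $O(n^{1-c\gamma}/\eps)$ per update to $G$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
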